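\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{stmaryrd}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{ex}[dfn]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\GGG}{\mathscr{G}^{\scriptscriptstyle\#}}
\newcommand{\com}{\mathbin{{\scriptstyle\circ}}}
\newcommand{\ten}{\mathbin{\otimes}}
\newcommand{\germ}{\mathord{\mathrm{germ}}}
\newcommand{\src}{\mathord{\mathrm{s}}}
\newcommand{\trg}{\mathord{\mathrm{t}}}
\newcommand{\supp}{\mathord{\mathrm{supp}}}
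\newcommand{\dist}{\mathord{\mathrm{dist}}}
\newcommand{\ev}{\mathord{\mathrm{ev}}}
\newcommand{\im}{\mathord{\mathrm{Im}}}
\newcommand{\C}{\mathord{\mathit{C}^{\infty}}}
\newcommand{\Cc}{\mathord{\mathit{C}^{\infty}_{c}}}
\newcommand{\Univ}{\mathord{\mathcal{U}}}
\newcommand{\Diff}{\mathord{\mathrm{Diff}}^{\mathrm{L}}}
\newcommand{\Efin}{\mathcal{E}'_{\mathrm{fin}}}
\newcommand{\Mfin}{\mathcal{M}_{\mathrm{fin}}}

\title[Cartier-Gabriel decomposition for Lie groupoids]
{The Cartier-Gabriel decomposition for transversal distributions
on a Lie groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kali\v{s}nik and Mr\v{c}un represented the convolution bialgebra of a
Hausdorff Lie groupoid by transversal distributions and gave a pointwise
test for membership in the kernel. We determine the image of this
representation and find generators of its kernel. A transversal
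distribution lies in the image if and only if it is supported on finitely
many compact pieces of local bisections and its point components are
values of finitely many left invariant operators. The kernel is spanned by
four-term exchange relations between local bisections. It follows that the
distributions just described form an algebra which has a Cartier-Gabriel
decomposition.
\end{abstract}

\maketitle

\section{Introduction}

For a Lie group $K$ with Lie algebra $\mathfrak{k}$, the Cartier-Gabriel
decomposition is an isomorphism
\[ \Univ(\mathfrak{k})\ten\RR K\cong\Efin(K) \]
between an algebra given by generators and relations and an algebra given
by a condition on distributions, namely that their support is
finite~\cite{Car07}. Kali\v{s}nik and Mr\v{c}un~\cite{KaMr22} extended the
left-hand side to a Lie groupoid $\GG$ over $M$ with Lie algebroid $\fg$.
They built a bialgebra $\Cc(\GGG,\fg)$ from $\Univ(\fg)$ and the groupoid
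$\GGG$ of germs of local bisections. Their main theorem states that, for
$\GG$ Hausdorff and paracompact, there is a homomorphism of algebras
\[ \Phi:\Cc(\GGG,\fg)\to\cE'_{\trg}(\GG) \]
into the algebra of $\trg$-transversal distributions
of~\cite{ErYu19,LeMaVa17}, and it characterizes the kernel by one equation
for each arrow of $\GG$. They identified the image for Lie groups and for
\'etale groupoids, and showed by an example that $\Phi$ need not be
injective. Kali\v{s}nik later proved that the module of transversal
distributions is reflexive~\cite{Kal22}, and that on an action groupoid the
Dirac families along constant sections span a dense subspace, from which
the groupoid can be recovered~\cite{Kal23}. To our knowledge, neither the
image of $\Phi$ nor generators of its kernel have been found in general.

We find both, under the hypotheses of~\cite{KaMr22}. Say that a transversal
distribution is of \emph{finite type} if it is supported on finitely many
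compact pieces of local bisections, and if its component at each arrow is
the value there of an operator from a fixed finite set of left invariant
operators. The choice of the operator may depend on the arrow in an
arbitrary way. Writing $\Efin(\GG)$ for the set of these distributions, we
prove in Theorem~\ref{main} that there is an exact sequence
\[ 0\to J\to\Cc(\GGG,\fg)\xrightarrow{\;\Phi\;}\Efin(\GG)\to 0, \]
where $J$ is spanned by the elements
\[ \langle u,E_1\rangle+\langle u,E_2\rangle
  -\langle u,E_3\rangle-\langle u,E_4\rangle \]
such that $E_1\cup E_2$ and $E_3\cup E_4$ coincide over the support of
$u\in\Univ(\fg)$. This gives an isomorphism
\[ \Univ(\fg)\ten_{\Cc(M)}\Mfin(\GG)\cong\Efin(\GG), \]
where $\Mfin(\GG)$ consists of the distributions of finite type whose
fibers are measures. We also show that $\Phi$ is injective, or has a
coideal as its kernel, only in the two cases noted in~\cite{KaMr22}, when
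$M$ is discrete or $\GG$ is \'etale. Examples show that neither finiteness
condition can be omitted and that relations with three terms do not
suffice.

The difficulty in describing the image is that the support of a
distribution of finite type can branch along arbitrary closed sets, and its
branches can have monodromy. In general one has to use new bisections which
leave the support and cancel each other there. We construct them in
Section~\ref{local}, and in Section~\ref{global} we apply the construction
to Lie groupoids.

Several ingredients come from elsewhere. Our gluing formula is modeled on
the inclusion-exclusion solution of the marginal problem for signed
measures, a problem solved by Kellerer~\cite{Kel64}. The projections in
this formula come from the standard splitting of a distributive lattice of
subspaces~\cite[Chapter~1]{PoPo05}, and splitting flat functions by Whitney
partitions of unity is a classical technique~\cite{Tou72}. The four-term
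relation has the form of the additivity, or Hammerstein, property of local
functionals~\cite{BDLR18,BDF09}, and the kernel element
in~\cite[Example~4.7(2)]{KaMr22} is an instance of it. We also use that the
kernel consists of the elements which vanish over a dense subset of $M$.
This is implicit in the proof in~\cite{KaMr22}, and it makes the kernel an
analogue of the singular ideal of a non-Hausdorff \'etale groupoid, for
which see~\cite{CEPSS19,Hum26}.

\section{Preliminaries}

We fix a Hausdorff paracompact Lie groupoid $\GG$ over a non-empty manifold
$M$ of dimension $n$, with Lie algebroid $\fg$ of rank $k$. Functions are
real valued. Our notation follows~\cite{KaMr22}, and numbered references to
that paper are to its arXiv version.

\subsection{Local bisections}
A \emph{local bisection} is a submanifold $E\subset\GG$ which the source
map $\src$ and the target map $\trg$ both send diffeomorphically onto open
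subsets of $M$. The inverses of these diffeomorphisms are
$\alpha_E:\src(E)\to E$ and $\beta_E:\trg(E)\to E$. The germs $\germ_g(E)$,
$g\in E$, form an \'etale groupoid $\GGG$ over $M$. The map
$\theta:\GGG\to\GG$ sends $\germ_g(E)$ to $g$, and $\GGG(-,x)$ is the set
of germs with target $x$.

\subsection{Left invariant operators and transversal distributions}
A section $X$ of $\fg$ defines a left invariant vector field $\bar X$
tangent to the $\trg$-fibers, and $f\in\C(M)$ defines the operator $\bar f$
of multiplication by $f\com\src$. These assignments extend to an
isomorphism $\Omega$ from the universal enveloping algebra $\Univ(\fg)$
onto the algebra $\Diff(\GG)$ of left invariant differential operators
along the $\trg$-fibers~\cite{NiWeXu99}. We regard the support of such an
operator as a subset of $M$. The counit $\epsilon:\Univ(\fg)\to\C(M)$
satisfies $\Omega(u)(1)=\epsilon(u)\com\src$. Over an open set on which
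$\fg$ has a frame $X_1,\ldots,X_k$, the monomials
$X^\gamma=X_1^{\gamma_1}\cdots X_k^{\gamma_k}$ are a basis of the
enveloping algebra, both as a left and as a right module over the smooth
functions. This is the Poincar\'e-Birkhoff-Witt theorem~\cite{Rin63}.

The algebra $\cE'_{\trg}(\GG)$ of \emph{$\trg$-transversal distributions}
consists of the continuous maps $T:\C(\GG)\to\Cc(M)$ which are linear over
$\Cc(M)$, acting through $\trg$. Its product is the convolution $\ast$
of~\cite{LeMaVa17}. Each $T$ is determined by its fibers $T|_x$, the
compactly supported distributions on $\trg^{-1}(x)$ given by
$T|_x(F|_{\trg^{-1}(x)})=T(F)(x)$.

For $D\in\Diff(\GG)$ and $g\in\GG$, let $D|_g$ be the distribution
$F\mapsto D(F)(g)$ on the $\trg$-fiber through $g$. If $D$ has compact
support in $\src(E)$, then $\llbracket E,D\rrbracket$ is the transversal
distribution with fiber $D|_{\beta_E(x)}$ at $x\in\trg(E)$ and zero fibers
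elsewhere.

\subsection{The convolution bialgebra and its representation}
Let $E$ be a local bisection and let $u\in\Univ(\fg)$ have compact support
in $\trg(E)$. Denote by $\langle u,E\rangle$ the function on $\GGG$ whose
value at $\germ_g(E)$ is the germ of $u$ at $\trg(g)$, and which is zero at
all other points. The finite sums of these functions form the bialgebra
$\Cc(\GGG,\fg)$, and those with coefficients $u\in\Cc(M)$ form the
subalgebra $\Cc(\GGG)$. For functions $f$ we have
$\langle u,M\rangle\cdot\langle f,E\rangle=\langle uf,E\rangle$ and
$f\langle u,E\rangle=\langle fu,E\rangle$. The coproduct takes values in
the tensor square of the left $\Cc(M)$-module $\Cc(\GGG,\fg)$ and satisfies
$\Delta\langle f,E\rangle=\langle f,E\rangle\ten\langle\eta,E\rangle$,
where $\eta\in\Cc(\trg(E))$ is $1$ near $\supp(f)$. By
\cite[Section~3.2]{KaMr22} there is an isomorphism
\begin{equation}\label{tensor}
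\Univ(\fg)\ten_{\Cc(M)}\Cc(\GGG)\to\Cc(\GGG,\fg),\qquad
u\ten\langle f,E\rangle\mapsto\langle uf,E\rangle.
\end{equation}

We use the following properties of
$\Phi:\Cc(\GGG,\fg)\to\cE'_{\trg}(\GG)$, taken from
\cite[Section~4]{KaMr22}. The main theorem of that paper, Theorem~4.6,
consists of (P3) and the multiplicativity in (P1).
\begin{enumerate}
\item[(P1)] The map $\Phi$ is a homomorphism of algebras and of left
$\Cc(M)$-modules. If $a$ vanishes on $\GGG(-,x)$, then $\Phi(a)|_x=0$.
\item[(P2)] For fixed $E$, the distributions $\Phi\langle u,E\rangle$ are
exactly the distributions $\llbracket E,D\rrbracket$. For a function $f$
and $x\in\trg(E)$, the fiber of $\Phi\langle f,E\rangle$ at $x$ is
$f(x)\delta_{\beta_E(x)}$.
\item[(P3)] We have $\Phi(a)=0$ if and only if
$\sum_{e\in\theta^{-1}(g)}e^{-1}\cdot a(e)=0$ for every $g\in\GG$. Here
$\GGG$ acts on germs of elements of $\Univ(\fg)$ by the adjoint action.
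\item[(P4)] If $k=0$, then $\Phi$ is bijective.
\end{enumerate}

\subsection{Whitney partitions of unity}\label{whitney}
Let $\sigma\geq0$ be a $1$-Lipschitz function on $\RR^n$ and let
$O=\{\sigma>0\}$. There are points $x_\nu\in O$ and a locally finite smooth
partition of unity $(\chi_\nu)$ on $O$ with the following properties. The
support of $\chi_\nu$ lies in the ball with center $x_\nu$ and radius
$\sigma(x_\nu)/2$, the number of these balls through a point is bounded,
and $|\partial^\beta\chi_\nu|\leq C_\beta\sigma^{-|\beta|}$ with $C_\beta$
independent of $\nu$. This is \cite[Theorem~1.4.10]{Hor90} for the slowly
varying metric $\|v\|_x=2|v|/\sigma(x)$.

\section{Gluing of point distributions along closed sets}\label{local}

This section contains the local part of the argument and does not involve
the groupoid. We first study ideals of flat functions on $\RR^n$. We then
use them to glue finite sums of point distributions and to find the
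relations between such sums.

\subsection{Ideals of flat functions}
Let $R$ be the algebra of smooth functions on $\RR^n$ all of whose
derivatives, including the function itself, are bounded. For $f\in R$ put
$|f|_r(x)=\max_{|\beta|\leq r}|\partial^\beta f(x)|$. A \emph{gauge} is a
$1$-Lipschitz function $\rho:\RR^n\to[0,1]$. It defines an ideal
\[ I(\rho)=\{f\in R\,;\,\text{for every $r\geq1$ there is $C$ with }
   |f|\leq C\rho^r\}. \]
This ideal is radical, and if it contains a sum of squares $\sum f_i^2$,
then it contains every $f_i$. If $\rho\leq C\rho'$, then
$I(\rho)\subset I(\rho')$.

A closed set $Z\subset\RR^n$ has the gauge $d_Z=\min(1,\dist(\cdot,Z))$,
with $d_\emptyset=1$. By Taylor's formula, $I_Z=I(d_Z)$ consists of the
functions in $R$ which are \emph{flat} on $Z$, that is, which vanish on $Z$
together with all their derivatives.

\begin{prop}\label{product}
Let $\rho$ be a gauge and let $f_1,\ldots,f_m\in R$ satisfy
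$f_1\cdots f_m\in I(\rho)$.

(i) For every $r\geq1$ there is a constant $C_r$ such that
$\min_j|f_j|_r\leq C_r\rho^{r+1}$. In particular, taking $m=1$, the ideal
$I(\rho)$ is closed under differentiation.

(ii) There are closed sets $Y_1,\ldots,Y_m$ which cover $\RR^n$ and satisfy
$f_j\in I(\max(\rho,d_{Y_j}))$ for all $j$.
\end{prop}

\begin{proof}
(i) Put $L=m(2r+1)$. Take $x\in\RR^n$ and $\kappa\in(0,1]$ with
$\kappa\geq\rho(x)$. The constants below do not depend on $x$ or $\kappa$.
Let $A_j$ be the Taylor polynomial of degree less than $L$ of the function
$z\mapsto f_j(x+\kappa z)$ at $z=0$, and let $\|\cdot\|$ be the supremum
norm on the closed unit ball. On this ball we have
\[ |f_j(x+\kappa z)-A_j(z)|\leq C\kappa^L,\qquad
   \rho(x+\kappa z)\leq2\kappa. \]
The functions $f_j$ are bounded and their product is in $I(\rho)$, so
$\|A_1\cdots A_m\|\leq C\kappa^L$.

A product of non-zero polynomials is non-zero. By compactness of the unit
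sphere in the space of polynomials of degree less than $L$, it follows that
$\|A_1\|\cdots\|A_m\|\leq C\|A_1\cdots A_m\|$. Hence
$\|A_j\|\leq C\kappa^{2r+1}$ for some $j$. The coefficients of $A_j$ are
$\kappa^{|\beta|}\partial^\beta f_j(x)/\beta!$, so
$\min_j|f_j|_r(x)\leq C\kappa^{r+1}$. Now take the infimum over $\kappa$.

(ii) Choose $\varepsilon_r>0$ with $C_r\varepsilon_r\leq1$ and define the
closed sets
\[ Y_j=\bigcap_{r\geq1}
   \big(\{\rho\geq\varepsilon_r\}\cup\{|f_j|_r\leq\rho^r\}\big). \]
For fixed $x$, the finite sets $\{j\,;\,|f_j|_r(x)\leq\rho(x)^r\}$ decrease
as $r$ grows. By (i), they are non-empty for those $r$ with
$\rho(x)<\varepsilon_r$. Some $j$ therefore belongs to all of the latter
sets, and then $x\in Y_j$.

Since $|f_j|_r$ is bounded, we have $|f_j|_r\leq C_r'\rho^r$ on all of
$Y_j$. Suppose that $d_{Y_j}(x)<1$ and let $y\in Y_j$ be a point nearest to
$x$. Taylor's formula at $y$ gives
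\[ |f_j(x)|\leq C\big(\rho(y)^r+|x-y|^r\big)
   \leq C'\max(\rho(x),d_{Y_j}(x))^r. \]
If $d_{Y_j}(x)=1$, the same bound holds because $f_j$ is bounded.
\end{proof}

\begin{prop}\label{lattice}
(i) For any gauges $\rho$ and $\rho'$ we have
\[ I(\min(\rho,\rho'))=I(\rho)\cap I(\rho'),\qquad
   I(\max(\rho,\rho'))=I(\rho)+I(\rho'). \]

(ii) For any closed sets $Z_1,\ldots,Z_N\subset\RR^n$ there is a
decomposition of vector spaces $R=\bigoplus_S R_S$, indexed by the subsets
$S$ of $\{1,\ldots,N\}$, such that
$I_{Z_\lambda}=\bigoplus_{S\ni\lambda}R_S$ for every $\lambda$.
\end{prop}

\begin{proof}
(i) The first equality and the inclusion $\supset$ in the second are
immediate. Put $\sigma=\max(\rho,\rho')$, let $f\in I(\sigma)$, and take
the partition of unity on $O=\{\sigma>0\}$ from Subsection~\ref{whitney}.
Let $\chi$ be the sum of those $\chi_\nu$ for which
$\rho(x_\nu)=\sigma(x_\nu)$. On the corresponding balls we have
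$\sigma\leq\frac32\sigma(x_\nu)\leq3\rho$. On the remaining balls we
likewise have $\sigma\leq3\rho'$.

The derivatives of $f$ lie in $I(\sigma)$ by Proposition~\ref{product}(i),
and $|\partial^\beta\chi|\leq C\sigma^{-|\beta|}$. Thus every derivative of
$\chi f$ is $O(\rho^r)$ on $O$ for all $r$, and every derivative of
$(1-\chi)f$ is $O(\rho'^{\,r})$. Both gauges are bounded by the distance to
the complement of $O$. The two functions therefore extend by zero to smooth
functions, which lie in $I(\rho)$ and $I(\rho')$ respectively. Their sum
is $f$.

(ii) By (i), the ideals $I(\rho)$ form a distributive lattice. Put
$I_S=\bigcap_{\lambda\in S}I_{Z_\lambda}$, with $I_S=R$ when $S$ is empty,
and let $R_S$ be a linear complement of
$\sum_{\lambda\notin S}I_{S\cup\{\lambda\}}$ in $I_S$. Downward induction
on $S$ gives $I_S=\sum_{S'\supset S}R_{S'}$.

Suppose that $\sum f_S=0$ with $f_S\in R_S$ not all zero, and choose $S$
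minimal with $f_S\neq0$. Every other index of a non-zero term contains some
$\lambda\notin S$. Hence
\[ f_S\in I_S\cap\sum_{\lambda\notin S}I_{Z_\lambda}
   =\sum_{\lambda\notin S}I_{S\cup\{\lambda\}}, \]
which contradicts the choice of $R_S$. The sum is therefore direct.
\end{proof}

\subsection{Formal sums of sections}\label{formal}
Fix $\ell\geq0$, and let $q$ be the number of multi-indices $\gamma$ in $k$
variables with $|\gamma|\leq\ell$. For a real vector space $A$, let
$\RR[A^k]$ be the group algebra of the additive group $A^k$, with basis
elements $[\varphi]$, and put
\[ \cF(A)=A^q\ten_{\RR}\RR[A^k]. \]
We write its elements as finite sums $b=\sum_iv_i[\varphi_i]$ and call the
$\varphi_i$ the \emph{sections} of $b$. A linear map $p:A\to A'$ induces
the linear map $p_\ast(v[\varphi])=p(v)[p(\varphi)]$, where $p$ is applied
to each component. This makes $\cF$ a functor.

For an ideal $I\subset R$, we write $b\equiv0\pmod I$ if $b\in\cF(R)$ maps
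to zero in $\cF(R/I)$. Let $\pi$ be a partition of the index set of the sum
$b=\sum_iv_i[\varphi_i]$. The \emph{$\pi$-defects} of $b$ are the
components of the differences $\varphi_i-\varphi_j$, for $i$ and $j$ in the
same block, and of the sums $\sum_{i\in B}v_i$ over the blocks $B$. If all
the $\pi$-defects lie in $I$, then $b\equiv0\pmod I$.

Given closed sets $Z_1,\ldots,Z_N$, choose a decomposition as in
Proposition~\ref{lattice}(ii). Let $p_\lambda:R\to R$ be the projection
which is zero on $R_S$ for $\lambda\in S$ and the identity on the other
summands. It is only required to be linear over $\RR$. The operators
\[ P_\lambda=(p_\lambda)_\ast:\cF(R)\to\cF(R) \]
are commuting idempotents. Since $p_\lambda p_\mu$ factors through
$R/(I_{Z_\lambda}+I_{Z_\mu})$, we have
\begin{equation}\label{kill}
b\equiv0\pmod{I_{Z_\lambda}+I_{Z_\mu}}
\quad\Longrightarrow\quad P_\lambda P_\mu b=0.
\end{equation}
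Moreover, $f-p_\lambda f$ is flat on $Z_\lambda$ for every $f\in R$.

Finally, for $b=\sum_iv_i[\varphi_i]\in\cF(R)$ and a polynomial $Q$ on
$\RR^k$, define
\[ b(Q)=\sum_i\sum_{|\gamma|\leq\ell}
   v_{i,\gamma}\cdot(\partial^\gamma Q)\com\varphi_i\in R. \]
The value $b(Q)(x)$ depends only on $Q$ and on
$(\ev_x)_\ast b\in\cF(\RR)$.

\begin{prop}\label{dedekind}
Let $\rho$ be a gauge and let $b\in\cF(R)$ satisfy $b(Q)\in I(\rho)$ for
every polynomial $Q$. Then there is a finite closed cover $\cY$ of $\RR^n$
such that $b\equiv0\pmod{I(\rho)+I_Y}$ for every $Y\in\cY$.
\end{prop}

\begin{proof}
Write $b=\sum_iv_i[\varphi_i]$. For each partition $\pi$ of the index set,
let $f_\pi$ be the sum of the squares of the $\pi$-defects.

Let $\fp$ be a prime ideal of $R$ containing $I(\rho)$, and let
$\KK\supset\RR$ be the field of fractions of $R/\fp$. Denote images in
$\KK$ by a tilde. The equation
\[ \sum_{i,\gamma}\tilde v_{i,\gamma}\,
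   (\partial^\gamma Q)(\tilde\varphi_i)=0 \]
holds for real polynomials $Q$, and hence for all polynomials over $\KK$.
By the Chinese remainder theorem, a polynomial over $\KK$ can have any
prescribed derivatives up to order $\ell$ at finitely many distinct points
of $\KK^k$. Let $\pi$ be the partition in which $i$ and $j$ share a block
exactly when $\tilde\varphi_i=\tilde\varphi_j$. It follows that the sum of
the $\tilde v_i$ over each block is zero, and so $f_\pi\in\fp$.

The product $\prod_\pi f_\pi$ thus lies in every prime ideal containing
$I(\rho)$. Since $I(\rho)$ is radical, the product lies in $I(\rho)$.
Proposition~\ref{product}(ii) gives a closed cover $(Y_\pi)$ with
$f_\pi\in I(\max(\rho,d_{Y_\pi}))$. This ideal then contains all the
$\pi$-defects, and it equals $I(\rho)+I_{Y_\pi}$ by
Proposition~\ref{lattice}(i).
\end{proof}

\begin{prop}\label{glue}
Let $Z_1,\ldots,Z_m$ be a closed cover of $\RR^n$ and let
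$b_1,\ldots,b_m\in\cF(R)$. Suppose that for every polynomial $Q$ there is
$h_Q\in R$ such that $h_Q-b_j(Q)$ is flat on $Z_j$ for all $j$. Then there
are $b\in\cF(R)$ and a neighbourhood of $0$ on which $b(Q)=h_Q$ for all
$Q$. Each section of $b$ can be taken to have the same Taylor series at $0$
as a section of some $b_j$.
\end{prop}

\begin{proof}
For all $i$, $j$ and $Q$ we have
\[ (b_i-b_j)(Q)\in I_{Z_i}+I_{Z_j}=I(\max(d_{Z_i},d_{Z_j})). \]
Apply Proposition~\ref{dedekind} to each pair $(i,j)$ and intersect the
resulting covers. We obtain a finite closed cover $\cY$ such that
\[ b_i-b_j\equiv0\pmod{I_{Z_i}+I_{Z_j}+I_Y} \]
for all $i$, $j$ and $Y\in\cY$.

Enumerate the pairs $(j,Y)$ with $0\in Z_j\cap Y$ by $\lambda=1,\ldots,N$,
and put $Z'_\lambda=Z_j\cap Y$ and $c_\lambda=b_j$. The sets $Z'_\lambda$
cover a neighbourhood of $0$, because the finitely many omitted sets are
closed and miss $0$. As $I_{Z'_\lambda}\supset I_{Z_j}+I_Y$, we have
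\[ c_\lambda-c_\mu\equiv0\pmod{I_{Z'_\lambda}+I_{Z'_\mu}}. \]
Let $p_\lambda$ and $P_\lambda$ be the projections associated to
$Z'_1,\ldots,Z'_N$. By~\eqref{kill} we have
$P_\lambda P_\mu c_\lambda=P_\lambda P_\mu c_\mu$. Define
\[ b=\sum_{\lambda=1}^N(1-P_1)\cdots(1-P_{\lambda-1})P_\lambda c_\lambda. \]
For every $\mu$, a telescoping sum gives
\begin{align*}
P_\mu b
&=\sum_{\lambda=1}^N(1-P_1)\cdots(1-P_{\lambda-1})P_\lambda P_\mu c_\mu\\
&=\big(1-(1-P_1)\cdots(1-P_N)\big)P_\mu c_\mu=P_\mu c_\mu.
\end{align*}
If $x\in Z'_\mu$, then $\ev_x\com p_\mu=\ev_x$. Hence
$(\ev_x)_\ast b=(\ev_x)_\ast c_\mu$, and so
$b(Q)(x)=c_\mu(Q)(x)=h_Q(x)$. The last assertion holds because
$0\in Z'_\lambda$, so that each $p_\lambda$ preserves Taylor series at $0$.
\end{proof}

The same projections give the relations between formal sums.

\begin{prop}\label{relations}
Let $Z_1,\ldots,Z_N$ be closed sets containing $0$, with union $Z$, and let
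$b\in\cF(R)$ satisfy $b\equiv0\pmod{I_{Z_\lambda}}$ for every $\lambda$.
Then $b$ is a finite sum of elements of the following three forms:
\begin{enumerate}
\item[(a)] $v\big([\varphi+f+f']+[\varphi]-[\varphi+f]-[\varphi+f']\big)$,
where $|f|\,|f'|=0$ on $\RR^n$;
\item[(b)] $v\big([\varphi+f]-[\varphi]\big)$, where $|v|\,|f|=0$ on $Z$;
\item[(c)] $v[\varphi]$, where $v=0$ on $Z$.
\end{enumerate}
Here $f,f'\in R^k$ are flat at $0$, and $\varphi$ has the same Taylor
series at $0$ as a section of $b$.
\end{prop}

\begin{proof}
(i) Let $\Lambda\subset\RR[R^k]$ be the group algebra of $(I_{\{0\}})^k$.
For a closed set $Y\ni0$, let $\fa(Y)$ be the ideal of $\Lambda$ generated
by the elements $[f]-1$ with $f\in(I_Y)^k$. Let $\fj$ be the ideal of
$\Lambda$ generated by the products $([f]-1)([f']-1)$ with $|f|\,|f'|=0$.
We claim that
\begin{equation}\label{augment}
\fa(Y)\,\fa(Y')\subset\fj+\fa(Y\cup Y').
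\end{equation}

The closed sets $H=\{d_Y\leq d_{Y'}\}$ and $H'=\{d_{Y'}\leq d_Y\}$ contain
$0$ and cover $\RR^n$, so $\fa(H)\fa(H')\subset\fj$. The function
$d_Y-d_{Y\cup Y'}$ is $2$-Lipschitz, is at most $1$, and vanishes on $H$.
Therefore
\[ d_Y\leq d_{Y\cup Y'}+2d_H\leq3\max(d_{Y\cup Y'},d_H), \]
and Proposition~\ref{lattice}(i) gives $I_Y\subset I_{Y\cup Y'}+I_H$. The
identity $[f+f']-1=[f]([f']-1)+([f]-1)$ now shows that
$\fa(Y)\subset\fa(Y\cup Y')+\fa(H)$. In the same way
$\fa(Y')\subset\fa(Y\cup Y')+\fa(H')$. Multiplying these two inclusions
proves~\eqref{augment}.

(ii) Take the decomposition $R=\bigoplus R_S$ and the operators $P_\lambda$
associated to $Z_1,\ldots,Z_N$. We have $P_\lambda b=0$ by~\eqref{kill}, so
$b=(1-P_1)\cdots(1-P_N)b$. It is thus enough to bring
$(1-P_1)\cdots(1-P_N)(v[\varphi])$ into the required form for each term
$v[\varphi]$ of $b$.

Decompose $v=\sum v_S$ and $\varphi=\sum\varphi_S$, and put
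$Z_S=\bigcup_{\lambda\in S}Z_\lambda$. Then $v_S$ and $\varphi_S$ are flat
on $Z_S$. In particular, $\varphi_\emptyset$ has the same Taylor series at
$0$ as $\varphi$, and $\xi_S=[\varphi_S]-1$ lies in $\fa(Z_S)$ for
$S\neq\emptyset$. Expanding
$[\varphi]=[\varphi_\emptyset]\prod_{S\neq\emptyset}(1+\xi_S)$ expresses
$v[\varphi]$ as a sum of terms
\[ v_{S_0}[\varphi_\emptyset]\,\xi_{S_1}\cdots\xi_{S_r},
   \qquad r\geq0,\quad S_1,\ldots,S_r\neq\emptyset. \]
The operator $P_\lambda$ annihilates such a term if
$\lambda\in S_0\cup\cdots\cup S_r$, and fixes it otherwise. Hence
$(1-P_1)\cdots(1-P_N)(v[\varphi])$ is the sum of the terms for which
$S_0\cup\cdots\cup S_r=\{1,\ldots,N\}$.

Such a term with $r=0$ has the form (c). If $r\geq1$, put
$Y=Z_{S_1\cup\cdots\cup S_r}$. By~\eqref{augment} and induction we have
$\xi_{S_1}\cdots\xi_{S_r}\in\fj+\fa(Y)$. The part in $\fj$ contributes
elements of the form (a). The part in $\fa(Y)$ contributes elements of the
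form (b), because $v_{S_0}$ vanishes on $Z\setminus Y$.
\end{proof}

\section{The image and the kernel of the representation}\label{global}

We now return to the groupoid $\GG$. After defining the distributions and
the relations which appear in the main theorem, we introduce charts in
which the results of Section~\ref{local} apply.

\subsection{Distributions of finite type and exchange elements}
Suppose that every fiber of $T\in\cE'_{\trg}(\GG)$ has finite support. For
$g\in\GG$, we write $T|_g$ for the part of $T|_{\trg(g)}$ which is
supported at $g$.

\begin{dfn}\rm
A distribution $T\in\cE'_{\trg}(\GG)$ is of \emph{finite type} if it
satisfies the following two conditions.
\begin{enumerate}
\item[(F1)] There are compact sets $L_1,\ldots,L_m\subset\GG$, each
contained in a local bisection, whose union contains the support of every
fiber of $T$.
\item[(F2)] There is a finite set $\cD\subset\Diff(\GG)$ such that for
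every $g\in\GG$ we have $T|_g=D|_g$ for some $D\in\cD$.
\end{enumerate}
We denote the set of these distributions by $\Efin(\GG)$. Those whose
fibers are linear combinations of Dirac measures form the subset
$\Mfin(\GG)$.
\end{dfn}

Condition (F1) makes the supports of the fibers finite, so (F2) is
meaningful. Together the two conditions imply that the \emph{mass}
$g\mapsto T|_g(1)$ is a bounded function on $\GG$.

\begin{dfn}\rm
Let $E_1,\ldots,E_4$ be local bisections and let $u\in\Univ(\fg)$ have
compact support in $\bigcap_i\trg(E_i)$. If
\[ \{\beta_{E_1}(x),\beta_{E_2}(x)\}=\{\beta_{E_3}(x),\beta_{E_4}(x)\}
   \qquad\text{for all }x\in\supp(u), \]
then we call
$\langle u,E_1\rangle+\langle u,E_2\rangle
-\langle u,E_3\rangle-\langle u,E_4\rangle$
an \emph{exchange element}.
\end{dfn}

The four bisections need not be distinct. The finite sums of exchange
elements form a left $\Cc(M)$-submodule $J$ of $\Cc(\GGG,\fg)$.

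\subsection{Adapted charts}
Assume that $k\geq1$. Let $x_0\in M$, and let finitely many local
bisections $E$ with $x_0\in\trg(E)$ be given. Since $\GG$ is Hausdorff, the
distinct arrows among the $\beta_E(x_0)$ have disjoint submersion charts
for $\trg$. We shrink these charts so that they lie over the same
coordinate ball, and translate their fibers to disjoint balls in $\RR^k$.
This gives a neighbourhood $V\cong\RR^n$ of $x_0=0$, an open set
$O\subset\RR^k$, and an open subset $W\cong V\times O$ of $\GG$ on which
$\trg$ is the projection $(x,y)\mapsto x$. We take $V$ so small that each
given $E$ is, over $V$, the graph of a smooth map $\varphi_E:V\to O$. We
call $(V,W)$ an \emph{adapted chart}.

If a smooth map $\psi:V\to\RR^k$ has the same value and derivative at $0$
as some $\varphi_E$, then $x\mapsto\src(x,\psi(x))$ has invertible
derivative at $0$. The graph of $\psi$ over a small neighbourhood of $0$ is
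then a local bisection, which we denote by $E_\psi$.

\begin{prop}\label{coordinates}
Let $E\subset W$ be a local bisection which is the graph of
$\varphi:\trg(E)\to O$. The distributions $\llbracket E,D\rrbracket$ are
exactly the finite sums
\[ T(F)(x)=\sum_\gamma v_\gamma(x)\,(\partial_y^\gamma F)(x,\varphi(x)),
   \qquad v_\gamma\in\Cc(\trg(E)). \]
\end{prop}

\begin{proof}
Every $\llbracket E,D\rrbracket$ has this form, since $D$ differentiates
along the $\trg$-fibers. For the converse, note that the bundle
$\ker(d\trg)\cong\src^\ast\fg$ is trivial on $W$. Hence $\fg$ has a frame
$X_1,\ldots,X_k$ over $\src(E)$. The fields $\bar X_i$ form a frame of
$\ker(d\trg)$ near $E$. We can therefore write
$\sum_\gamma(v_\gamma\com\trg)\,\partial_y^\gamma
=\sum_\gamma c_\gamma\bar X^\gamma$ near $E$, with smooth functions
$c_\gamma$. The functions $c_\gamma\com\alpha_E$ have compact support in
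$\src(E)$, and $D=\Omega\big(\sum_\gamma(c_\gamma\com\alpha_E)X^\gamma\big)$
satisfies $T=\llbracket E,D\rrbracket$.
\end{proof}

\subsection{The Cartier-Gabriel decomposition}
We can now prove the main result.

\begin{theo}\label{main}
Let $\GG$ be a Hausdorff paracompact Lie groupoid over $M$, with Lie
algebroid $\fg$.

(i) For $T\in\cE'_{\trg}(\GG)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $T$ lies in the image of $\Phi$;
\item[(b)] $T$ is of finite type;
\item[(c)] there are $T_1,\ldots,T_m\in\im(\Phi)$ such that
$T|_x\in\{T_1|_x,\ldots,T_m|_x\}$ for all $x$ in a dense subset of $M$.
\end{enumerate}

(ii) For $a\in\Cc(\GGG,\fg)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Phi(a)=0$;
\item[(b)] $a$ vanishes on $\GGG(-,x)$ for all $x$ in a dense subset
of $M$;
\item[(c)] $a$ is a finite sum of exchange elements.
\end{enumerate}

(iii) The sets $\Mfin(\GG)\subset\Efin(\GG)$ are subalgebras of
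$\cE'_{\trg}(\GG)$, and $\Phi$ induces an isomorphism of algebras
$\Cc(\GGG,\fg)/J\cong\Efin(\GG)$. The map
\[ \Univ(\fg)\ten_{\Cc(M)}\Mfin(\GG)\to\Efin(\GG),\qquad
   u\ten T\mapsto\Phi\langle u\eta,M\rangle\ast T, \]
where $\eta\in\Cc(M)$ is any function with $\eta T=T$, is bijective.
\end{theo}

\begin{proof}
(i, a$\Rightarrow$b)
By (P2) we have $T=\sum_{i=1}^m\llbracket E_i,D_i\rrbracket$. Condition
(F1) holds with $L_i=\alpha_{E_i}(\supp(D_i))$. The component $T|_g$ is the
sum of the $D_i|_g$ over those $i$ with $g\in E_i$. Thus (F2) holds with
$\cD$ the set of sums of subfamilies of $D_1,\ldots,D_m$.

(i, b$\Rightarrow$c)
Let $L_i\subset E_i$ and $\cD$ be as in the definition. Choose
$\eta_i\in\Cc(\src(E_i))$ equal to $1$ on $\src(L_i)$, and consider the
finitely many distributions
\[ \sum_{i=1}^m\llbracket E_i,\bar\eta_iD_i\rrbracket\in\im(\Phi),
   \qquad D_1,\ldots,D_m\in\cD\cup\{0\}. \]
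Fix $x\in M$. To each $g$ in the support of $T|_x$ assign an index $i$ with
$g\in L_i$, and choose $D_i\in\cD$ with $D_i|_g=T|_g$. Distinct arrows
receive distinct indices, since $\trg$ is injective on $E_i$. With $D_i=0$
for the unused indices, the sum above has fiber $T|_x$ at $x$.

(i, c$\Rightarrow$a)
By (P4) we may assume that $k\geq1$. The sets $\{x\,;\,T|_x=T_j|_x\}$ are
closed and their union is dense, so they cover $M$. As they are finite in
number, the closures $Z_j$ of their interiors also cover $M$. For every
$F\in\C(\GG)$, the function $T(F)-T_j(F)$ is flat on $Z_j$.

The fibers of $T$ vanish outside a compact subset of $M$, and $\im(\Phi)$
is a $\Cc(M)$-module. By a partition of unity it is enough to find, for
each $x_0\in M$, an element of $\im(\Phi)$ which has the same fibers as $T$
near $x_0$.

Write each $T_j$ as a finite sum of terms $\llbracket E,D\rrbracket$. The
terms with $x_0\notin\trg(E)$ vanish near $x_0$. Choose an adapted chart
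$(V,W)$ for the other terms, so small that the former ones vanish over $V$.
Take $\eta\in\Cc(V)$ equal to $1$ near $0$, and $\chi\in\Cc(W)$ equal to
$1$ near the compact sets $\beta_E(\supp(\eta))$. For a polynomial $Q$ on
$\RR^k$, regard $\chi(x,y)Q(y)$ as a function $\chi Q$ on $\GG$, and put
\[ h_Q=\eta\,T(\chi Q)\in\Cc(V)\subset R. \]
By Proposition~\ref{coordinates}, for $\ell$ large enough there are
$b_j\in\cF(R)$ with $\eta\,T_j(\chi Q)=b_j(Q)$ for all $Q$. Their sections
are the maps $\varphi_E$, multiplied by a function in $\Cc(V)$ which is $1$
near $\supp(\eta)$. The function $h_Q-b_j(Q)$ is flat on $Z_j\cap V$.

Proposition~\ref{glue} gives $b=\sum_iv_i[\psi_i]$ with $b(Q)=h_Q$ on a
fixed neighbourhood of $0$. Each $\psi_i$ has the Taylor series of some
$\varphi_E$ at $0$, so it defines a local bisection $E_{\psi_i}$. Let
$\eta'$ be $1$ near $0$ and have sufficiently small support. By
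Proposition~\ref{coordinates} and (P2), the formula
\[ T'(F)(x)=\eta'(x)\sum_{i,\gamma}v_{i,\gamma}(x)\,
   (\partial_y^\gamma F)(x,\psi_i(x)) \]
defines an element $T'\in\im(\Phi)$. For $x$ near $0$, both $T'|_x$ and
$T|_x$ have finite support in the interior of $\{\chi=1\}$, and
\[ T'(\chi Q)(x)=b(Q)(x)=h_Q(x)=T(\chi Q)(x) \]
for all $Q$. A distribution with finite support on $\RR^k$ is determined by
its values on polynomials. Hence $T'|_x=T|_x$ for $x$ near $0$.

(ii, a$\Rightarrow$b)
Write $a=\sum_i\langle u_i,E_i\rangle$. The sets
\[ \{x\in\trg(E_i)\cap\trg(E_j)\,;\,\beta_{E_i}(x)=\beta_{E_j}(x)\} \]
are locally closed, so their boundaries are nowhere dense. Let $x$ lie
outside all these boundaries, and let $g\in\trg^{-1}(x)$. Any two of the
$E_i$ which pass through $g$ have the same germ at $g$. The sum in (P3)
therefore has at most one non-zero term, and $a$ must vanish on
$\theta^{-1}(g)$.

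(ii, b$\Rightarrow$a)
By (P1), each continuous function $\Phi(a)(F)$ vanishes on a dense set.

(ii, c$\Rightarrow$b)
For an exchange element, $\supp(u)$ is the union of the two closed sets on
which $(\beta_{E_1},\beta_{E_2})$ equals $(\beta_{E_3},\beta_{E_4})$ and
$(\beta_{E_4},\beta_{E_3})$ respectively. Over any point outside the
boundaries of these two sets, the four terms vanish or cancel in pairs.
Such points form a dense open set, and a finite intersection of dense open
sets is dense.

(ii, b$\Rightarrow$c)
If $k=0$, then $a=0$ by (P4) and the implication b$\Rightarrow$a. Let
$k\geq1$. By a partition of unity it is enough to show that each
$x_0\in M$ has a neighbourhood $V'$ with $\eta a\in J$ for all
$\eta\in\Cc(V')$.

Write $a=\sum_i\langle u_i,E_i\rangle$ and omit the terms with
$x_0\notin\trg(E_i)$, which vanish near $x_0$. Choose an adapted chart
$(V,W)$ for the rest, and a frame $X_1,\ldots,X_k$ of $\fg$ over $V$. For
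$\ell$ large enough there are $v_i\in R^q$ and $\varphi_i\in R^k$ such
that, over an open neighbourhood $V_0$ of $0$, we have
$u_i=\sum_\gamma v_{i,\gamma}X^\gamma$, the bisection $E_i$ is the graph of
$\varphi_i$, and the omitted terms vanish. Put $b=\sum_iv_i[\varphi_i]$.

For a partition $\pi$ of the index set, let $Z_\pi$ be the closure in
$\RR^n$ of the set of points of $V_0$ near which all the $\pi$-defects of
$b$ vanish. Then $b\equiv0\pmod{I_{Z_\pi}}$. If $x\in V_0$ and $a$ vanishes
on $\GGG(-,x)$, then $x\in Z_\pi$ for the partition given by equality of
the germs of the $\varphi_i$ at $x$. Such points are dense in $V_0$, so the
sets $Z_\pi$ cover $V_0$. The union $Z$ of those which contain $0$ is thus
a neighbourhood of $0$. Apply Proposition~\ref{relations} to these sets.

Choose an open neighbourhood $V'\subset V_0\cap Z$ of $0$ so small that
each of the finitely many sections $\psi$ in the two expressions for $b$
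defines a local bisection $E_\psi$ over $V'$. For $\eta\in\Cc(V')$, the
rule
\[ v[\psi]\mapsto
   \Big\langle\eta\sum_\gamma v_\gamma X^\gamma,E_\psi\Big\rangle \]
is linear in $v$, so it is well defined on formal sums with these sections.
It sends $b$ to $\eta a$. An element of the form (a) is sent to an exchange
element, since at every point one of $f$ and $f'$ vanishes. For an element
of the form (b), the map $f$ vanishes wherever $\eta v\neq0$, and hence on
$\supp(\eta v)$. Its image is the exchange element with
$E_1=E_{\varphi+f}$ and $E_2=E_3=E_4=E_\varphi$. An element of the form (c)
is sent to zero. Therefore $\eta a\in J$.

(iii)
By (i), (ii) and (P1), the set $\Efin(\GG)$ is a subalgebra isomorphic to
$\Cc(\GGG,\fg)/J$. We next show that $\Mfin(\GG)=\Phi(\Cc(\GGG))$. The
inclusion $\supset$ follows from (P2). If $T\in\Mfin(\GG)$, write
$T=\sum_i\llbracket E_i,\Omega(w_i)\rrbracket$. Then
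\[ T|_g=T|_g(1)\,\delta_g
   =\sum_{i\,;\,g\in E_i}\epsilon(w_i)(\src(g))\,\delta_g \]
for every $g$. Hence
$T=\sum_i\llbracket E_i,\overline{\epsilon(w_i)}\rrbracket$, which lies in
$\Phi(\Cc(\GGG))$.

It follows that $\Mfin(\GG)$ is a subalgebra isomorphic to $\Cc(\GGG)/J_0$,
where $J_0=J\cap\Cc(\GGG)$. The tensor product is right exact, so it
remains to check that the isomorphism~\eqref{tensor} maps the image of
$\Univ(\fg)\ten J_0$ onto $J$. It maps this image into $J$, because
$J=\ker(\Phi)$ is an ideal.

Conversely, consider an exchange element with coefficient $u$. After a
partition of unity we may assume that there are global sections
$X_1,\ldots,X_k$ which form a frame of $\fg$ near $\supp(u)$. Then
$u=\sum_\gamma X^\gamma f_\gamma$ with $\supp(f_\gamma)\subset\supp(u)$.
The same four bisections, with coefficient $f_\gamma$, define an exchange
element $a_\gamma\in J_0$. The given element is the image of
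$\sum_\gamma X^\gamma\ten a_\gamma$.
\end{proof}

The next result shows that the quotient by $J$ and the condition (F2) are
both needed, except in the two extreme cases. It also shows that, apart
from these cases, $\Efin(\GG)$ is not a quotient bialgebra of
$\Cc(\GGG,\fg)$.

\begin{prop}\label{degenerate}
The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is discrete or $\GG$ is \'etale;
\item[(ii)] $\Phi$ is injective;
\item[(iii)] $\ker(\Phi)$ is a coideal;
\item[(iv)] every transversal distribution which satisfies (F1) lies in
$\im(\Phi)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $k=0$, then (ii) and (iv) hold by (P4). If $n=0$ and $k\geq1$, then (ii)
follows from Theorem~\ref{main}(ii). In this case (F1) says that the
support is finite, so (iv) follows from Proposition~\ref{coordinates}.
Clearly (ii) implies (iii). It remains to show that (iii) and (iv) fail
when $n,k\geq1$.

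Take an adapted chart for the unit bisection, which is the graph of a map
$\varphi$. Let $e_1$ be the first basis vector of $\RR^k$. For a function
$f$ which vanishes to second order at $0$, write $E(f)=E_{\varphi+fe_1}$.
Let $\eta$ be $1$ near $0$ and have small support. Put
$f_\pm(x)=\exp(-1/x_1^2)$ for $\pm x_1>0$ and $f_\pm(x)=0$ otherwise. Then
\begin{equation}\label{four}
a=\langle\eta,E(f_++f_-)\rangle+\langle\eta,E(0)\rangle
 -\langle\eta,E(f_+)\rangle-\langle\eta,E(f_-)\rangle
\end{equation}
is an exchange element.

For large $j$, let $g_j^\pm$ be the arrow of $E(f_\pm)$ over
$(\pm1/j,0,\ldots,0)$. For $c\in\Cc(\GGG,\fg)$, let $\lambda_\pm(c)$ be the
limit of the bounded sequence $\Phi(c)|_{g_j^\pm}(1)$ along a fixed free
ultrafilter. These linear functionals vanish on $\ker(\Phi)$ and satisfy
$\lambda_\pm(hc)=h(0)\lambda_\pm(c)$ for $h\in\Cc(M)$. Thus
$\lambda_+\ten\lambda_-$ is defined on the tensor square over $\Cc(M)$, and
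it vanishes on tensors with a factor in $\ker(\Phi)$. Only the first of the
four bisections in~\eqref{four} contains both sequences of arrows. Hence
$(\lambda_+\ten\lambda_-)(\Delta a)=1$, and (iii) fails.

Finally, consider the transversal distribution
\[ T(F)(x)=\eta(x)\int_0^1
   (\partial_{y_1}F)(x,\varphi(x)+\kappa x_1^2e_1)\,d\kappa. \]
For $x_1\neq0$, its fiber is $\eta(x)/x_1^2$ times the difference of the
Dirac measures on $E(x_1^2)$ and on $E(0)$. For $x_1=0$, its fiber is
supported on $E(0)$. So $T$ satisfies (F1). Its mass is unbounded, and
therefore $T\notin\im(\Phi)$.
\end{proof}

\begin{ex}\rm
(1) If $\GG$ is a Lie group $K$, then finite type means finite support,
$J=0$ and $\Mfin(K)=\RR K$. Theorem~\ref{main}(iii) is then the classical
decomposition.

(2) Let $\GG=\CC\times\CC$ be the trivial bundle of additive groups over
$\CC$, so that every local section is a local bisection. Put
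$h(z)=\exp(-1/|z|^2)$ and $h(0)=0$, and let $\eta\in\Cc(\CC)$ be $1$ near
$0$. Counting roots with multiplicity, define
\[ T(F)(z)=\eta(z)\sum_{w^2=z}F(z,h(z)w). \]
Every derivative of $F(z,h(z)w)-F(z,0)$ decays faster than any power of
$|z|$, with constants bounded by seminorms of $F$. Thus $T$ is a
transversal distribution.

Choose smooth functions $\omega_1,\omega_2:\CC\setminus\{0\}\to\CC$,
homogeneous of degree $1/2$, such that at each $z$ one of them is a square
root of $z$. The four maps $\pm h\omega_i$ extend smoothly to $\CC$, and
their graphs give (F1). Condition (F2) holds with
$\cD=\{0,\bar\eta,2\bar\eta\}$. Hence $T\in\im(\Phi)$.

Since $T|_0=2\delta_0$, any expression
$T=\sum_i\llbracket E_i,D_i\rrbracket$ has a term with $(0,0)\in E_i$ and
$D_i|_{(0,0)}\neq0$. There is no continuous square root on a punctured
disc, so this $E_i$ leaves the support of $T$ arbitrarily close to the
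origin. Cancellation outside the support is therefore unavoidable.

(3) Let $\GG=\RR\times\RR$ be the trivial bundle of additive groups over
$\RR$, and let $\eta\in\Cc(\RR)$ be $1$ near $0$. The distribution
\[ T(F)(x)=\eta(x)\exp(-1/x^2)\,F(x,\sin(1/x)),\qquad T(F)(0)=0, \]
has at most one point in the support of each fiber and satisfies (F2). The
closure of the union of these supports contains $\{0\}\times[-1,1]$, so
(F1) fails and $T\notin\im(\Phi)$.

(4) On the same groupoid, choose non-zero functions $\varphi_j$ with
compact support in $(\frac1{j+1},\frac1j)$, whose derivatives up to order
$j$ are bounded by $2^{-j}$. Put $c_j=1/\log(j+1)$ and
\[ T(F)(x)=\sum_{j\geq1}c_j\big(F(x,\varphi_j(x))-F(x,0)\big). \]
This distribution is supported on compact pieces of the graphs of $0$ and
$\sum_j\varphi_j$, and each $T|_g$ is one of $0,\pm c_j\delta_g$. If (F2)
held, a single smooth function on $\RR$ would take the value $c_j$ in
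$(\frac1{j+1},\frac1j)$ for infinitely many $j$. It would vanish at $0$,
and we would get $c_j=O(1/j)$ along these $j$, which is false. So the
finite set in (F2) cannot be replaced by a countable bounded set of
constants.

(5) If $n,k\geq1$, then $\ker(\Phi)$ is not spanned by its elements with at
most three terms $\langle u_i,E_i\rangle$. Let $c$ be such an element and
let $x\in M$. Omit the terms with $x\notin\trg(E_i)$, and merge those whose
bisections have the same germ over $x$.

For $i\neq j$, there are points arbitrarily near $x$ over which $c$
vanishes and $E_i$ and $E_j$ have different germs, by
Theorem~\ref{main}(ii). Over each such point, one of these two germs is
shared with no other term, so $u_i$ or $u_j$ has zero germ there. By
continuity, $\epsilon(u_i)(x)\,\epsilon(u_j)(x)=0$. We also have
$\sum_i\epsilon(u_i)(x)=\Phi(c)(1)(x)=0$. Hence all the numbers
$\epsilon(u_i)(x)$ are zero.

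Thus $\epsilon(c(e))$ vanishes at $\trg(e)$ for every $e\in\GGG$. This
property is preserved by sums, and the element~\eqref{four} does not
have it.
\end{ex}

\end{document}
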